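\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[margin=1.4in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\mB}{\mathsf{B}}
\newcommand{\fp}{\mathsf{p}}
\newcommand{\dial}[1]{\mathfrak{Dial}(#1)}
\newcommand{\bemph}[1]{\textbf{\emph{#1}}}
\newcommand{\cond}[3]{(#1\mathrel{?}#2:#3)}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\rt}{\operatorname{rt}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\All}{\operatorname{All}}
\newcommand{\Sub}{\operatorname{Sub}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\x}{\times}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
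\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{The First-Order Logic of G\"odel Fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a representation theorem for the Dialectica construction. Every intuitionistic first-order theory embeds conservatively into a G\"odel fibration with decidable quantifier-free predicates, by a map that preserves truth, conjunction, disjunction, implication and both quantifiers. In particular G\"odel's interpretation is complete for minimal predicate logic. The theorem is sharp: in general no G\"odel fibration allows falsity to be preserved as well. The proof rests on an identification of the Dialectica construction over a category of group actions with a team semantics in the style of Hodges. From the same identification we deduce that, once falsity is admitted, first-order validity in these models is as complex as validity in full second-order logic. We also give necessary and sufficient conditions for the Dialectica construction to have implication, and to preserve it.
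\end{abstract}

\section*{Introduction}

G\"odel's Dialectica interpretation \cite{goedel} replaces a formula by a statement $\exists x\forall u\,\alpha(x,u)$ about functionals, with $\alpha$ decidable. Every intuitionistic theorem receives a witness, but so do some formulas which are not theorems, notably Markov's principle and a form of independence of premise \cite{troelstra}. It is natural to ask how much of a theory survives the translation.

De Paiva \cite{depaiva} turned the interpretation into a construction on categories. Hyland \cite{hyland}, Biering \cite{biering} and Hofstra \cite{hofstra} extended it to a construction $\fp\mapsto\dial{\fp}$ on fibrations. Trotta, Spadetto and de Paiva \cite{tsdp} then characterized the fibrations of the form $\dial{\fp}$, which they called \emph{G\"odel fibrations}. In such a fibration every predicate has a prenex normal form, and witnesses can be extracted from proofs.

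At the end of \cite{tsdp} they propose to use the construction to extend constructive theories to systems with witness extraction, keeping all the logical constructors. They single out the preservation of implication as the fundamental issue. They also suggest a comparison of Dialectica models with Hodges' semantics for independence-friendly logic.

We settle these questions at the level of provability. The construction seldom preserves the implication of the fibration it is applied to. Nevertheless \emph{every} theory has an extension of the desired kind, built from a different fibration, provided that falsity is interpreted like any other atom. The comparison with Hodges' semantics is what makes the proof work.

\section*{Our contributions}

\begin{enumerate}[label=\arabic{enumi}.,wide=0pt]
\item \textit{We represent every first-order theory in a G\"odel fibration.} For any intuitionistic theory $\Gamma$ we construct a G\"odel fibration and an interpretation, preserving $\top,\wedge,\vee,\to,\forall,\exists$, such that
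\[\Gamma,A\vdash B\quad\text{if and only if}\quad\sem{A}\le\sem{B}\]
(Theorem \ref{thm:rep}). Thus G\"odel's clauses translate every theory \emph{faithfully} into a classical quantifier-free theory of functionals. A formula without $\bot$ is provable exactly when its Dialectica interpretation has a witness (Corollary \ref{cor:complete}).

\item \textit{We show that falsity cannot be added.} Every G\"odel fibration with the intuitionistic connectives validates independence of premise for decidable predicates, whatever its base and its quantifier-free objects are. So pure predicate logic and Heyting arithmetic have no conservative embedding preserving all the constructors (Theorem \ref{thm:ip}). In the models used for the representation theorem, adding $\bot$ changes the logic from minimal logic to a set equivalent to second-order validity (Theorem \ref{thm:sol}).

\item \textit{We identify Dialectica models with team semantics.} Over the actions of a group, Dialectica predicates are exactly the invariant, downward closed properties of teams of subgroups, and G\"odel's implication is quantification over subteams (Theorem \ref{thm:team}). These models are triposes, with G\"odel's clauses unmodified.

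\item \textit{We determine when the construction has implication and when it preserves it.} Assume a base with points and definition by cases. Then $\dial{\fp}$ has implication exactly when entailment in $\fp$ satisfies a semidecidability condition (Theorem \ref{thm:imp}). The implication of $\fp$ is preserved exactly when it is a definition by cases. For Boolean $\fp$ this says that all predicates are decidable, which is G\"odel's original assumption (Theorem \ref{thm:pres}).
\end{enumerate}

\section*{Related work}

The classical characterization theorem \cite[\S3.5]{troelstra} axiomatizes the Dialectica interpretation by choice, Markov's principle and independence of premise, in a language with all finite types. Doctrinal versions of these principles are established in \cite{tsdp2}, and a dependent version of G\"odel fibrations is given in \cite{twdp}. These results do not say which first-order formulas are validated. Plisko \cite{plisko} studied predicate logics attached to G\"odel's interpretation of arithmetic. There the domain is $\N$ and witnesses are computable, and we impose neither condition.

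The closest earlier result is L\"auchli's completeness theorem \cite{lauchli}, developed categorically by Harnik and Makkai \cite{hm,makkai}; see also \cite{cb}. It concerns a realizability in which witnesses must be invariant under permutations and $\bot$ is treated as an atom. We take from it the use of group actions and the coding of a Kripke frame by subgroups. Reading $\bot$ as an atom is also familiar from Friedman's translation \cite{friedman}. L\"auchli's realizers have no counterexample functionals, and controlling these is the new point of our proof.

Teams are due to Hodges \cite{hodges}, and their intuitionistic implication to Abramsky and V\"a\"an\"anen \cite{av}. Our teams also resemble the forcing conditions of Coquand and Hofmann \cite{ch}. The second-order strength of team logics is known from V\"a\"an\"anen \cite{vaananen} and Yang \cite{yang}. Theorem \ref{thm:sol} adapts their idea of coding functions by subteams, which is also used for inquisitive logic by Kontinen and Ciardelli.

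The formula for implication in Theorem \ref{thm:imp} is a variant of Biering's weak exponential \cite{biering}; compare \cite{als,mvg}. What we add is the exact condition, and its necessity.

\section{Doctrines and the Dialectica construction}

We identify two objects in a fibre when there are arrows between them in both directions. A fibration $\fp$ over a category $\mB$ with finite products then becomes a \bemph{doctrine}, that is, a functor $P\colon\mB^{\mathrm{op}}\to\mathbf{Pos}$. We write reindexing as substitution. A doctrine is a \bemph{hyperdoctrine} if its fibres are Heyting algebras, reindexing preserves this structure, and weakening has adjoints $\exists,\forall$ which commute with substitution.

Let $\mB$ be cartesian closed, with exponentials $[X,Y]$. The doctrine $\dial{P}$ of the fibration $\dial{\fp}$ is as follows \cite{hofstra}. A predicate over $I$ is a triple $(X,U,\alpha)$ with $\alpha\in P(I\x X\x U)$, read as $\exists x\forall u\,\alpha$. We have $(X,U,\alpha)\le(Y,V,\beta)$ when there are arrows $f\colon I\x X\to Y$ and $F\colon I\x X\x V\to U$ with
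\[\alpha(i,x,F(i,x,v))\le\beta(i,f(i,x),v).\]
We call the elements of $X$ \emph{witnesses} and those of $U$ \emph{challenges}, and we often omit the parameter $i$. The quantifiers are
\begin{equation}\label{eq:quant}
\begin{aligned}
\exists d{:}D.(X,U,\alpha)&=(D\x X,\ U,\ \alpha(d,x,u)),\\
\forall d{:}D.(X,U,\alpha)&=([D,X],\ D\x U,\ \alpha(d,fd,u)).
\end{aligned}
\end{equation}
We regard $\alpha\in P(I)$ as the predicate $(1,1,\alpha)$.

By the main theorem of \cite{tsdp}, $\dial{\fp}$ is a G\"odel fibration. G\"odel fibrations are special \emph{Skolem fibrations}. From the definition of the latter we need only that the $\coprod$-quantifier-free objects give a class $\mathcal F$ of predicates such that:
\begin{enumerate}[label=(S\arabic*)]
\item $\mathcal F$ is closed under reindexing and under $\forall$;
\item if $\theta\in\mathcal F$ and $\theta(i)\le\exists y\,\beta(i,y)$, then $\theta(i)\le\beta(i,t(i))$ for some arrow $t$;
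\item every predicate has the form $\exists z\,\theta$ with $\theta\in\mathcal F$.
\end{enumerate}

A \bemph{theory} is a set of sentences in a many-sorted intuitionistic first-order language, of any cardinality, with nonempty sorts. Equality, if present, is a predicate symbol governed by axioms. We use Kripke's completeness theorem \cite[Ch.~2]{tvd}: if $\Gamma,A\nvdash B$, there is a Kripke model of $\Gamma$, on a rooted poset and with increasing domains, whose root forces $A$ and not $B$ under some assignment. For a countable language the poset can be taken countable. Our metatheory is ZFC.

\section{Implication in the Dialectica construction}

In this section $\mB$ is cartesian closed, the coproduct $2=1+1$ exists, and every object has a point $1\to X$. The doctrine $P$ has top elements preserved by reindexing, and restriction to the two truth values is an isomorphism $P(I\x2)\cong P(I)\x P(I)$. This is a weak form of the condition on coproducts used in \cite{hyland,biering}.

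For $c\colon I\to2$ and $\alpha,\beta\in P(I)$, let $\cond c\alpha\beta$ be the reindexing along $\langle1,c\rangle$ of the predicate on $I\x2$ corresponding to $(\alpha,\beta)$. We use the same notation for arrows defined by cases. This operation is monotone and commutes with reindexing. Identities between conditionals, such as
\[\cond c\alpha\alpha=\alpha,\qquad \cond c{\cond c\alpha\beta}\gamma=\cond c\alpha\gamma,\qquad \alpha\cond cfg=\cond c{\alpha(f)}{\alpha(g)},\]
can be checked for constant truth values, since they are reindexings of identities over some $I\x2^k$.

Write $\alpha\le_c\beta$ for $\cond c\alpha\beta\le\beta$, read as ``$\alpha$ entails $\beta$ where $c$ holds''. By these identities, $\le_c$ is a preorder containing $\le$, and it is stable under reindexing. For fixed $\alpha,\beta$, the conditions $c$ with $\alpha\le_c\beta$ form an ideal. Moreover
\begin{equation}\label{eq:cases}
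\begin{aligned}
\cond c\alpha{\alpha'}\le\beta&\iff\alpha\le_c\beta\text{ and }\alpha'\le_{\neg c}\beta,\\
\alpha\le\cond c\top\beta&\iff\alpha\le_{\neg c}\beta.
\end{aligned}
\end{equation}
The fibres of $\dial P$ have the top element $\top$, and the meets and joins
\begin{equation}\label{eq:lattice}
\begin{aligned}
(X,U,\alpha)\wedge(Y,V,\beta)&=(X\x Y,\ 2\x U\x V,\ \cond b\alpha\beta),\\
(X,U,\alpha)\vee(Y,V,\beta)&=(2\x X\x Y,\ U\x V,\ \cond b\alpha\beta).
\end{aligned}
\end{equation}
Indeed, the projections and injections use points, and the mediating maps are defined by cases on $b$. If $P$ has bottom elements, they remain bottom elements in $\dial P$.

\begin{definition}
A \bemph{test} for $\alpha,\beta\in P(I)$ is an arrow $d\colon I\x E\to2$ such that:
\begin{enumerate}[label=(\roman*)]
\item $\alpha\le_d\beta$ over $I\x E$;
\item if $g\colon J\to I$ and $c\colon J\to2$ satisfy $\alpha(g)\le_c\beta(g)$, there is $e\colon J\to E$ with $\top\le_{c\wedge\neg d(g,e)}\beta(g)$.
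\end{enumerate}
\end{definition}

Thus a test checks certificates for the entailment of $\beta$ by $\alpha$. Every valid entailment has a certificate, except possibly where its conclusion is true outright. A reindexing of a test is again a test.

\begin{theorem}\label{thm:imp}
The fibres of $\dial P$ have Heyting implications preserved by reindexing if and only if every pair of predicates in a fibre of $P$ has a test.
\end{theorem}

\begin{proof}
Suppose that implications exist, and let $(E,U,\gamma)$ be the implication from $\alpha$ to $\beta$ in $\dial P(I)$. By \eqref{eq:lattice}, modus ponens provides $d\colon I\x E\to2$ and $u\colon I\x E\to U$ with $\cond d\alpha{\gamma(e,u(e))}\le\beta$. So $\alpha\le_d\beta$, which is (i), and $\gamma(e,u(e))\le_{\neg d}\beta$.

Let $g,c$ be as in (ii), and put $\kappa=\cond c\top{\beta(g)}$. Then $\cond c{\alpha(g)}\kappa\le\beta(g)$, so the meet of $\alpha(g)$ and $\kappa$ in $\dial P(J)$ entails $\beta(g)$. Hence $\kappa$ entails the reindexing of $(E,U,\gamma)$ along $g$. This gives $e\colon J\to E$ with $\kappa\le\gamma(g,e,u')$ for a variable $u'$ of type $U$. Substituting $u(g,e)$ for $u'$, we obtain
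\[\top\le_c\kappa\le\gamma(g,e,u(g,e))\le_{\neg d(g,e)}\beta(g),\]
which proves (ii).

Conversely, let $\theta=(X,U,\alpha)$ and $\eta=(Y,V,\beta)$. Choose a test $d(x,u,y,v,e)$ for $\alpha(x,u)$ and $\beta(y,v)$, with $e$ of type $E$. Define
\begin{equation}\label{eq:imp}
\iota=\big([X,Y]\x[X\x V,U\x E],\ X\x V,\ \cond{d'}\top{\beta(fx,v)}\big),
\end{equation}
where the witness is $(f,F)$, the challenge is $(x,v)$, and $d'=d(x,u,fx,v,e)$ for $(u,e)=F(x,v)$.

To see that $\theta\wedge\iota\le\eta$, take the witness $fx$. Given $v$, challenge $\theta$ with $u$ if $d'$ holds, and challenge $\iota$ with $(x,v)$ otherwise. The required inequality is $\cond{d'}{\alpha(x,u)}{\beta(fx,v)}\le\beta(fx,v)$, which is (i).

Now suppose $\theta\wedge(Z,W,\gamma)\le\eta$. There are arrows $y(z,x)$ and $c,u,w$, the last three depending on $(z,x,v)$, such that
\[\alpha(x,u)\le_c\beta(y,v)\qquad\text{and}\qquad\gamma(z,w)\le_{\neg c}\beta(y,v).\]
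By (ii) there is $e(z,x,v)$ with $\top\le_{c\wedge\neg d'}\beta(y,v)$, where $d'=d(x,u,y,v,e)$. Hence $\gamma(z,w)\le_{\neg d'}\beta(y,v)$. By \eqref{eq:cases}, the witness $(\lambda x.y,\lambda xv.(u,e))$ and the challenge $w$ show that $(Z,W,\gamma)\le\iota$. So $\iota$ is the implication, and \eqref{eq:imp} is stable under reindexing.
\end{proof}

\begin{example}
Let $\mB$ consist of the full finite types over $\N$ and $2$, with the functions definable in System T as arrows, and let $P$ be the powerset. A test for $\alpha\subseteq\N$ and $\emptyset$ would enumerate the complement of $\alpha$, by running through the closed terms of type $E$. So $\dial P$ lacks implication, although $P$ is a Boolean hyperdoctrine.
\end{example}

\begin{theorem}\label{thm:pres}
Suppose that the fibres of $P$ are Heyting algebras and that reindexing preserves this structure. The inclusion $P\to\dial P$ preserves implication if and only if for all $\alpha,\beta\in P(I)$ there is $d\colon I\to2$ with
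\[(\alpha\to\beta)=\cond d\top\beta.\]
In that case $P$ satisfies $(\alpha\to\beta)\vee(\beta\to\alpha)=\top$, and all implications in $\dial P$ are given by G\"odel's clause
\begin{equation}\label{eq:goedel}
\big([X,Y]\x[X\x V,U],\ X\x V,\ \alpha(x,F(x,v))\to\beta(fx,v)\big).
\end{equation}
If $P$ is Boolean, the condition says that every predicate is \bemph{decidable}, that is, of the form $\cond d\top\bot$.
\end{theorem}

\begin{proof}
The Heyting operations commute with conditionals. Therefore $\alpha\le_c\beta$ is equivalent to $\cond c\top\beta\le(\alpha\to\beta)$.

If implication is preserved, modus ponens in $\dial P$ gives $d\colon I\to2$ with $\alpha\le_d\beta$ and $(\alpha\to\beta)\le_{\neg d}\beta$. These are the two halves of the equation.

Conversely, the equation makes $d$ a test with $E=1$. It gives $\alpha\le_d\beta$, and if $\alpha(g)\le_c\beta(g)$ then $\top\le_c(\alpha\to\beta)(g)\le_{\neg d(g)}\beta(g)$. With this test \eqref{eq:imp} becomes \eqref{eq:goedel}, so implication is preserved.

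Applying the equation to $\alpha$ and $\alpha\wedge\beta$ gives $\alpha\le_d\beta$ and $\beta\le_{\neg d}\alpha$, whence $(\alpha\to\beta)\vee(\beta\to\alpha)=\top$. Applying it to $\neg\alpha$ and $\bot$ shows that $\neg\neg\alpha$ is decidable. Finally, decidable predicates clearly satisfy the equation.
\end{proof}

So the inclusion $P\to\dial P$ cannot provide the extension of a general constructive theory. We shall instead send each atom of the theory to a predicate with nontrivial witnesses and challenges.

\section{Dialectica predicates as properties of teams}

Let $G$ be a group. Let $\mB_G$ be the category of $G$-sets which have a fixed point, with all equivariant maps. It is cartesian closed: $[X,Y]$ is the set of all functions, with the conjugation action. Let $\Sub_G$ be the doctrine of invariant subsets. These are decidable, so $\dial{\Sub_G}$ is a hyperdoctrine, with operations \eqref{eq:quant}, \eqref{eq:lattice} and \eqref{eq:goedel}. For decidable predicates the meet can also be written in G\"odel's form $(X\x Y,U\x V,\alpha\wedge\beta)$. We call $\dial{\Sub_G}$ the \bemph{permutation model} of $G$.

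For a subgroup $H\le G$ we write $X^H$ for the set of $H$-fixed points. Thus $[X,Y]^H$ is the set of $H$-equivariant maps. To define such a map, it suffices to choose a representative $x$ of each $H$-orbit and a value fixed by $\Stab_H(x)$. A $G$-fixed point is always available as a \emph{default} value.

\begin{definition}
A \bemph{team} is a set $T$ of subgroups of $G$ with a greatest element $H=\rt(T)$, its \bemph{root}, such that $T$ is closed under conjugation by $H$ and under passing to larger subgroups of $H$. A \bemph{subteam} of $T$ is a team contained in $T$.
\end{definition}

For $L\in T$, the set $T|L=\{K\in T:K\le L\}$ is a subteam with root $L$. We write $\All(H)$ for the team of all subgroups of $H$. A team with root $H$ contains the trivial subgroup exactly when it equals $\All(H)$.

\begin{definition}
Let $\theta=(X,U,\alpha)$ be a predicate over $I$, let $T$ be a team with root $H$, and let $i\in I^H$. We say that $T$ \bemph{forces} $\theta(i)$, and write $T\Vdash\theta(i)$, if
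\[\exists x\in X^H\ \ \forall K\in T\ \ \forall u\in U^K\quad\alpha(i,x,u).\]
A \bemph{team property} on $I$ is a set of pairs $(T,i)$, with $i\in I^{\rt(T)}$, which is invariant under $G$ and closed under replacing $T$ by a subteam.
\end{definition}

The intuition is that the root determines which witnesses are available, while the other members of the team determine which challenges may be played.

\begin{theorem}\label{thm:team}
The map $\theta\mapsto\{(T,i):T\Vdash\theta(i)\}$ is an isomorphism, natural in $I$, from $\dial{\Sub_G}(I)$ to the poset of team properties on $I$. Every team forces $\top$, no team forces $\bot$, and
\begin{align*}
T\Vdash\theta\wedge\eta&\iff T\Vdash\theta\text{ and }T\Vdash\eta,\\
T\Vdash\theta\vee\eta&\iff T\Vdash\theta\text{ or }T\Vdash\eta,\\
T\Vdash\theta\to\eta&\iff\text{every subteam of $T$ that forces $\theta$ forces $\eta$},\\
T\Vdash\exists d\,\theta(d)&\iff T\Vdash\theta(d)\text{ for some }d\in D^{\rt(T)},\\
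T\Vdash\forall d\,\theta(d)&\iff T|L\Vdash\theta(d)\text{ for all }L\in T\text{ and }d\in D^L.
\end{align*}
\end{theorem}

\begin{proof}
Forcing is invariant, passes to subteams and commutes with reindexing. The clauses for $\top,\bot,\wedge,\vee,\exists$ are immediate, because all types have fixed points. Let $H=\rt(T)$, $\theta=(X,U,\alpha)$ and $\eta=(Y,V,\beta)$. We omit the parameter $i$, which is fixed by $H$.

\medskip
\textit{Universal quantification.} Let $f\in[D,X]^H$ be a witness for $\forall d\,\theta$ on $T$. For $L\in T$ and $d\in D^L$, the element $fd\in X^L$ is a witness for $\theta(d)$ on $T|L$.

Conversely, assume the right-hand side. For each representative $d$ of an $H$-orbit, put $L=\Stab_H(d)$. If $L\in T$, let $fd$ be a witness for $\theta(d)$ on $T|L$, and otherwise use the default. Suppose that a challenge $(d,u)$ is fixed by some $K\in T$. After acting by an element of $H$, we may assume that $d$ is a representative. Then $K\le L$, so $L\in T$ and $K\in T|L$. Hence $\alpha(d,fd,u)$ holds.

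\medskip
\textit{Implication.} Let $(f,F)$ be a witness for $\theta\to\eta$ on $T$, and let $x$ be a witness for $\theta$ on a subteam $T'$. Then $fx$ is fixed by $\rt(T')$. If $K\in T'$ and $v\in V^K$, then both $(x,v)$ and $F(x,v)$ are fixed by $K$. So $\alpha(x,F(x,v))$ holds and implies $\beta(fx,v)$. Thus $T'\Vdash\eta$.

Conversely, assume the right-hand side. For each representative $x$ of an $H$-orbit in $X$, put $L=\Stab_H(x)$ and
\[T_x=\{K\in T:\ K\le L\text{ and }\alpha(x,u)\text{ for all }u\in U^K\}.\]
This set is closed under conjugation by $L$ and under passing to larger subgroups of $L$. If it is nonempty, it is therefore a subteam with root $L$, and $x$ shows that it forces $\theta$. In that case let $fx\in Y^L$ be a witness for $\eta$ on $T_x$, and otherwise use the default.

Next, for each representative $v$ of an $L$-orbit in $V$, put $K=\Stab_L(v)$. If $K\in T\setminus T_x$, choose $F(x,v)\in U^K$ such that $\alpha(x,F(x,v))$ fails, and otherwise use the default. This defines $H$-equivariant maps $f$ and $F$.

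Suppose that $(x,v)$ is fixed by a member of $T$. We may assume that it is one of the chosen pairs, and then its stabilizer $K$ in $H$ belongs to $T$. If $K\in T_x$, then $\beta(fx,v)$ holds. If not, $\alpha(x,F(x,v))$ fails. So $(f,F)$ is a witness for $\theta\to\eta$ on $T$.

\medskip
\textit{The order.} The team $\All(G)$ allows every challenge and only $G$-fixed witnesses. So $\theta\le\eta$ over $I$ says precisely that $\All(G)\Vdash\forall i\,(\theta\to\eta)$. By the two clauses just proved, this means that $T\Vdash\theta(i)$ implies $T\Vdash\eta(i)$ for all $T$ and all $i\in I^{\rt(T)}$.

\medskip
\textit{Surjectivity.} Given a team property $\mathcal A$, put
\[X=\{*\}\sqcup\coprod_{(T,i)\in\mathcal A}G/\rt(T),\qquad U=\coprod_{K\le G}G/K.\]
Let $\alpha(j,*,u)$ be false. If $x=gH$ lies in the summand of $(T,i)$, where $H=\rt(T)$, let $\alpha(j,x,u)$ hold when
\[j=gi\qquad\text{and}\qquad H\cap g^{-1}\Stab_G(u)g\in T.\]
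This is independent of the representative $g$, and it is $G$-invariant.

If $(T,i)\in\mathcal A$, the coset $H$ in its summand is a witness for $(X,U,\alpha)(i)$ on $T$. Conversely, suppose that $gH$, in the summand of $(T,i)$, is a witness at $j$ on a team $T'$. Then $\rt(T')\le gHg^{-1}$. For $K\in T'$, challenge it with the coset $K\in G/K$, whose stabilizer is $K$. This gives $j=gi$ and $g^{-1}Kg\in T$. So $T'\subseteq gTg^{-1}$, and $(T',j)\in\mathcal A$.
\end{proof}

The clause for implication is that of \cite{av}. The differences from the usual team semantics are that teams have roots and that the domain $D^{\rt(T)}$ depends on the root.

\begin{cor}
Every permutation model has a generic predicate, and so is a tripos.
\end{cor}

\begin{proof}
Let $\Omega$ be the $G$-set of all sets of teams that are closed under subteams. Consider the team property on $\Omega$ which holds of $(T,\omega)$ when $T\in\omega$. Any team property $\mathcal A$ on $I$ is its reindexing along the equivariant map $i\mapsto\{T:(T,i)\in\mathcal A\}$. Equality is given by the diagonal subsets.
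\end{proof}

\section{The representation theorem}

Counterexample functionals are responsible for the teams that do not contain the trivial subgroup. We shall make every atom true on those teams. In terms of witnesses, each atom gets a spurious witness which can only be refuted by a challenge with trivial stabilizer. An equivariant map is unconstrained at such a challenge, so counterexamples can be chosen freely whenever they are needed.

We first need enough subgroups. Given subgroups $(N_i)_{i\in I}$ of $G$, write $s(H)=\{i\in I:H\le N_i\}$.

\begin{lemma}\label{lem:groups}
For every set $I$ there are an abelian group $G$, subgroups $(N_i)_{i\in I}$, and a collection of subgroups, called \emph{open}, such that:
\begin{enumerate}[label=(\alph*)]
\item $G$ is open, $s(G)=\emptyset$, and $s(N_i)=\{i\}$ for all $i$;
\item if $H$ is open, then $s(H)$ is finite and every subgroup containing $H$ is open;
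\item if $H$ is open, then for all but finitely many $i$ the subgroup $H\cap N_i$ is open and $s(H\cap N_i)=s(H)\cup\{i\}$.
\end{enumerate}
If $I$ is countable, we can take $G=\Z$.
\end{lemma}

\begin{proof}
For countable $I$, let $N_i=p_i\Z$ for distinct primes $p_i$, and call the nonzero subgroups open.

In general, let $G$ be the vector space over $\Z/2$ with basis $(e_i)_{i\in I}$, and let $N_i$ be the kernel of the $i$-th coordinate. Call $H$ open if it contains all but finitely many $e_i$. Then (a) and (b) are clear. If $H$ is open and $e_i\in H$, then $H\cap N_i$ is open. For $h\in H$, the element $h-h_ie_i$ lies in $H\cap N_i$ and agrees with $h$ in every coordinate except the $i$-th. This proves (c).
\end{proof}

An \bemph{interpretation} of a language in a hyperdoctrine assigns objects to sorts, arrows to function symbols, and predicates to predicate symbols. It extends to formulas by the operations of the hyperdoctrine. In this section \emph{$\bot$ counts as a nullary predicate symbol}. All other connectives and the quantifiers have their standard meaning.

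\begin{proposition}\label{prop:kripke}
Let $\mathcal K$ be a Kripke model on a poset $W$ with root $r$. There are a group $G$ and an interpretation in $\dial{\Sub_G}$ such that, for all formulas $A,B$ in a common context, $\sem A\le\sem B$ holds if and only if $r$ forces the universal closure of $A\to B$. If $W$ is countable, we can take $G=\Z$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:groups} to $I=W\x\N$. For $i=(w,n)$, call $w$ the node of $i$ and write it as $|i|$.

\medskip
\textit{Subgroups as nodes.} Suppose that $H$ is open and that the nodes of the elements of $s(H)$ form a chain. Let $\pi(H)$ be the greatest of these nodes, or $r$ if there are none. For all other $H$, leave $\pi(H)$ undefined. Then $\pi(G)=r$, and:
\begin{enumerate}[label=(\roman*)]
\item if $L\le H$ and $\pi(L)$ is defined, then $\pi(H)$ is defined and $\pi(H)\le\pi(L)$;
\item if $\pi(H)\le v$, there is $L\le H$ with $\pi(L)=v$.
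\end{enumerate}
Here (i) follows from (b) and $s(H)\subseteq s(L)$. For (ii), infinitely many $i$ have node $v$, so by (c) we can take $L=H\cap N_i$ for one of them.

\medskip
\textit{The domains.} We omit sorts from the notation. Let $D_w$ be the domain of $\mathcal K$ at $w$. Introduce a constant for each element of $D_r$, fixed by $G$. Introduce also a constant $(i,d,\gamma)$ for each $i\in I$, $d\in D_{|i|}$ and $\gamma\in G/N_i$, with $G$ acting on $\gamma$ by translation. Let $M$ be the $G$-set of closed terms built from these constants and the function symbols of the language. It has fixed points in every sort, and we interpret the function symbols by term formation.

A term is fixed by $H$ exactly when each constant $(i,d,\gamma)$ in it has $i\in s(H)$. Suppose that $\pi(H)=w$. Evaluating $(i,d,\gamma)$ as $d$, and the elements of $D_r$ as themselves, gives a homomorphism
\[M^H\to D_w,\qquad t\mapsto t^\flat.\]
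It is surjective, since either $w=r$ or $w$ is the node of some $i\in s(H)$. The value $t^\flat$ is unchanged by the action of $G$ and by passing to a subgroup on which $\pi$ is defined.

\medskip
\textit{The predicates.} Call a team \emph{live} if it has the form $\All(H)$ with $\pi(H)$ defined, and call $\pi(H)$ its node. Call all other teams \emph{dead}. A team with a live subteam contains the trivial subgroup, and is live by (i). So subteams of dead teams are dead.

Consider the following condition on $(T,\vec t)$, for a formula $A$:
\begin{equation}\label{eq:truth}
T\text{ is dead, or the node of $T$ forces }A(\vec t^{\,\flat})\text{ in }\mathcal K.
\end{equation}
It is a team property, by (i) and because $G$ is abelian. By Theorem \ref{thm:team}, we may interpret each predicate symbol, including $\bot$, by the predicate it defines.

We claim that \eqref{eq:truth} is equivalent to $T\Vdash\sem A(\vec t)$ for every formula $A$. We argue by induction on $A$, using the clauses of Theorem \ref{thm:team}.

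Dead teams force every formula, because their subteams are dead and $M$ has fixed points. Now let $T=\All(H)$ be live, with node $w$. The cases of $\top,\wedge,\vee$ are immediate, and the case of $\exists$ follows from the surjectivity of $M^H\to D_w$.

For $A\to B$, the dead subteams force $B$ and so impose no condition. By (i) and (ii), the nodes of the live subteams are exactly the $v\ge w$. So the team clause becomes Kripke's clause.

For $\forall d\,A$, the teams $T|L$ are the teams $\All(L)$ with $L\le H$. The dead ones again impose no condition. The live ones have as nodes exactly the $v\ge w$, and $M^L\to D_v$ is onto. This proves the claim.

Every node of $W$ is the node of a live team, by (ii), and every tuple of its domain has the form $\vec t^{\,\flat}$. The proposition now follows from the description of the order in Theorem \ref{thm:team}.
\end{proof}

\begin{theorem}[Representation]\label{thm:rep}
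For every theory $\Gamma$ there are a cartesian closed category, a Boolean doctrine $P$ of decidable predicates on it, and an interpretation in the G\"odel fibration $\dial P$, with the following properties. The interpretation preserves $\top,\wedge,\vee,\to,\forall,\exists$, and for all formulas $A,B$ in a common context,
\[\Gamma,A\vdash B\quad\text{if and only if}\quad\sem A\le\sem B.\]
One can take $\dial P$ to be a product of permutation models, all with group $\Z$ if the language is countable.
\end{theorem}

\begin{proof}
For each sequent that is not derivable from $\Gamma$, choose a Kripke model of $\Gamma$ refuting it, and apply Proposition \ref{prop:kripke}. Let $P$ be the product of the resulting doctrines $\Sub_G$, over the product of the categories $\mB_G$. The order and the operations of $\dial P$ are computed componentwise. A derivable sequent holds in every component, and an underivable one fails in its own.
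\end{proof}

\begin{remark}
In particular $\sem\bot\le\sem A$ for every formula $A$. So $\sem\bot$ behaves as falsity for the whole embedded theory, although it need not be the least element of the fibre. The theorem also applies to higher-order theories, presented as many-sorted first-order theories.
\end{remark}

We now give the syntactic form of the theorem. Consider the simply typed $\lambda$-calculus with products and Booleans. As further ground types take the sorts of $\Gamma$, and two types $X_R,U_R$ for each predicate symbol $R$, including $\bot$. Add a constant of each ground type, the function symbols of $\Gamma$, and a Boolean-valued symbol $p_R$ for each $R$. Read $R(\vec d)$ as $\exists x\forall u\,p_R(\vec d,x,u)$. G\"odel's clauses then assign to each sentence $A$ a triple $(X_A,U_A,A_D)$, with $A_D$ quantifier-free.

Let $\Gamma^D$ be the quantifier-free theory over this calculus, with classical propositional logic, obtained as follows. For each $A$ which belongs to $\Gamma$ or has the form $\forall\vec d\,(\bot\to R(\vec d))$, add a constant $c_A$ of type $X_A$ and the axiom $A_D(c_A,u)$.

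\begin{cor}[Completeness]\label{cor:complete}
A sentence $B$ is a theorem of $\Gamma$ if and only if $\Gamma^D\vdash B_D(t,u)$ for some closed term $t$. Moreover, for a sentence $B$ without $\bot$ the following are equivalent:
\begin{enumerate}[label=(\arabic*)]
\item $B$ is provable in intuitionistic, or equivalently minimal, predicate logic;
\item $B_D(t,u)$ is provable, without the constants $c_A$, for some closed term $t$;
\item $B$ holds under every interpretation in every permutation model;
\item $B$ holds under every interpretation in the permutation model of $\Z$.
\end{enumerate}
\end{cor}

\begin{proof}
An intuitionistic derivation from $\Gamma$ can be turned into a derivation in minimal logic from $\Gamma$ and the sentences $\forall\vec d\,(\bot\to R(\vec d))$. G\"odel's soundness theorem \cite[\S3.5]{troelstra} then supplies $t$.

If $\Gamma\nvdash B$, Proposition \ref{prop:kripke} gives an interpretation in which all these axioms hold and $B$ fails. Interpret $X_R,U_R,p_R$ by a triple representing $\sem R$, and $c_A$ by a $G$-fixed witness for $A$. This is a model of $\Gamma^D$, in which closed terms denote $G$-fixed elements. Since $B$ has no $G$-fixed witness, there is no term $t$.

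The same arguments prove (1)$\Rightarrow$(2)$\Rightarrow$(3) and (4)$\Rightarrow$(1), and (3)$\Rightarrow$(4) is trivial.
\end{proof}

The corollary remains true if $t$ may use a type of natural numbers and the recursors of System T, since these exist in $\mB_G$.

\section{On falsity}

From now on $\bot$ is interpreted as the least element. We first show that no other choice of G\"odel fibration could improve Theorem \ref{thm:rep}. The next result assumes neither points in the base nor any closure of the quantifier-free objects under connectives.

\begin{theorem}\label{thm:ip}
Suppose that the doctrine of a Skolem fibration is a hyperdoctrine. For all predicates $R,B$ over $I\x D$ and every arrow $c\colon I\to D$,
\begin{equation}\label{eq:ip}
\forall x\,(R(x)\vee\neg R(x))\wedge\big(\forall x\,R(x)\to\exists y\,B(y)\big)\ \le\ \exists y\,\big(\forall x\,R(x)\to B(y)\big).
\end{equation}
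Consequently neither intuitionistic predicate logic nor Heyting arithmetic has a conservative interpretation in a G\"odel fibration that preserves all the connectives and quantifiers.
\end{theorem}

\begin{proof}
Let $\lambda$ be the left-hand side. It entails $R(c)\vee\neg R(c)$, and under $\neg R(c)$ the conclusion holds with $y=c$. By (S3), write $\lambda\wedge R(c)=\exists z\,\theta$, with $\theta\in\mathcal F$ over $J=I\x Z$. It suffices to show that $\theta$ entails the right-hand side.

By (S3) again, write $\theta\wedge R(x)=\exists w\,\delta(x,w)$, with $\delta\in\mathcal F$ over $J\x D\x W$. Since $\theta\le\exists w\,\delta(c,w)$, property (S2) gives an arrow $w_0\colon J\to W$. Arguing by cases on $R(x)$, and using $w_0$ in the negative case, we get
\[\theta\le\exists w\,(R(x)\to\delta(x,w)).\]
By (S1) and (S2) there is $t\colon J\x D\to W$ with $\theta\wedge R(x)\le\delta(x,t)$. The reverse inequality holds by the choice of $\delta$. So $\theta\wedge R(x)$ belongs to $\mathcal F$.

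By (S1), $\forall x\,(\theta\wedge R(x))$ also belongs to $\mathcal F$. Because of the arrow $c$, it equals $\theta\wedge\forall x\,R(x)$. This entails $\exists y\,B(y)$, and hence $B(y_0)$ for some arrow $y_0\colon J\to D$. Therefore $\theta\le(\forall x\,R(x)\to B(y_0))$, which proves \eqref{eq:ip}.

The principle fails in the following Kripke model. The root has domain $\{0,1\}$, with $R$ true and $B$ false on both elements, and it has three successors. For $k=0,1$, one successor has the same domain and forces $B(k)$ only. The third adds an element at which $R$ fails. (The arrow $c$ is supplied by a dummy variable.)

In arithmetic, \eqref{eq:ip} yields
\[(\neg\sigma\to\sigma_1\vee\sigma_2)\to(\neg\sigma\to\sigma_1)\vee(\neg\sigma\to\sigma_2)\]
for all $\Sigma^0_1$ sentences $\sigma,\sigma_1,\sigma_2$. Some such instance is unprovable in Heyting arithmetic, by de Jongh's theorem for $\Sigma^0_1$ substitutions \cite{smorynski}.
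\end{proof}

One might hope to recover completeness for permutation models by adding \eqref{eq:ip}, Markov's principle and some further axioms. We show that no effective list of axioms suffices. Call a sentence \bemph{permutation valid} if it holds under every interpretation in every permutation model.

We use two facts about second-order logic with its full semantics. Validity effectively reduces to validity of $\Sigma^1_1$ sentences in relational vocabularies \cite{hintikka}. The set of valid second-order sentences is complete among the sets of integers that are $\Pi_2$-definable in set theory \cite{vaananen}.

Validity on one-element structures is decidable, so we may disregard them and code quantified relations by equations between functions. After Skolemizing, unnesting terms and collecting the Skolem functions into one, a $\Sigma^1_1$ sentence takes the form
\begin{equation}\label{eq:nf}
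\Phi\ =\ \exists f\,\forall x_1\dots x_k\ \psi(x_1,fx_1,\dots,x_k,fx_k).
\end{equation}
Here the $x_j$ are $m$-tuples, $f$ maps $m$-tuples to $n$-tuples, and $\psi$ is quantifier-free and relational, with equality.

We associate with $\Phi$ a one-sorted first-order sentence. Replace equality by a binary symbol $\approx$, and add a symbol $Q$ of arity $m+n+1$. For an $m$-tuple $a$ and an $n$-tuple $b$, abbreviate $\exists z\,Q(a,b,z)$ as $E(a,b)$. Let $\mathrm{Ax}$ be the conjunction of the universal closures of:
\begin{enumerate}[label=(A\arabic*)]
\item $R(\vec v)\vee\neg R(\vec v)$, for each predicate symbol $R$, including $\approx$ and $Q$;
\item the axioms saying that $\approx$ is a congruence for the symbols of $\psi$;
\item $E(a,b)\wedge E(a',b')\to a\approx a'\wedge b\approx b'$.
\end{enumerate}
Put
\begin{align*}
\mathrm{Sol}&=\forall x_1y_1\dots x_ky_k\,\Big(\psi(x_1,y_1,\dots,x_k,y_k)\vee\bigvee_{j\le k}\neg E(x_j,y_j)\Big),\\
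\Phi^*&=\Big(\mathrm{Ax}\wedge\big(\mathrm{Sol}\to\exists a\,\forall b\,\neg E(a,b)\big)\Big)\to\exists a\,\exists b\,\neg E(a,b).
\end{align*}
The intuition is that a team codes the relation ``$E(a,b)$ is still possible''. If this relation is full, the subteams code all functions, and $\mathrm{Sol}$ selects those which satisfy $\psi$.

\begin{lemma}\label{lem:valid}
If $\Phi$ is valid, then $\Phi^*$ is permutation valid.
\end{lemma}

\begin{proof}
Fix an interpretation with domain $D$. Let $T$ be a team with root $H$ which forces the antecedent of $\Phi^*$.

Let $\vec d$ be a tuple fixed by some member of $T$, and put $L=\Stab_H(\vec d)$. Then $L\in T$, and by (A1) the team $T|L$ forces $R(\vec d)$ or $\neg R(\vec d)$. Every subteam of $T$ whose root fixes $\vec d$ is contained in $T|L$. So $R(\vec d)$ has a truth value on which all these subteams agree, and this value is invariant under $H$.

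In this way each $D^K$, for $K\in T$, becomes an ordinary structure satisfying (A2) and (A3). Larger subgroups give substructures, and on quantifier-free formulas forcing agrees with truth. For a subteam $T'$ whose root fixes $a,b$, we have
\begin{equation}\label{eq:notE}
T'\Vdash\neg E(a,b)\iff\text{there are no $K\in T'$ and $z\in D^K$ with }Q(a,b,z).
\end{equation}

The structure $D^H/{\approx}$ satisfies $\Phi$. Choosing representatives, we obtain a function $f\colon(D^H)^m\to(D^H)^n$ such that $\psi(a_1,fa_1,\dots,a_k,fa_k)$ holds for all $a_1,\dots,a_k$ in $(D^H)^m$. Say that a pair $(a,b)$ from some $D^K$ is \emph{on the graph} if $a\approx a_0$ and $b\approx fa_0$ for some $a_0\in(D^H)^m$. Define
\[T_f=\{K\in T:\ (a,b)\text{ is on the graph whenever $a,b,z$ are in $D^K$ and }Q(a,b,z)\}.\]
This set is closed under conjugation by $H$ and under passing to larger subgroups of $H$.

Suppose first that $H\notin T_f$. Then $Q(a,b,z)$ holds for some $a,b,z$ in $D^H$ with $b\not\approx fa$. By (A3) and \eqref{eq:notE}, $T\Vdash\neg E(a,fa)$, as required.

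Otherwise $T_f$ is a subteam with root $H$. It forces $\mathrm{Sol}$. Indeed, let $L\in T_f$ and let the $x_j,y_j$ be in $D^L$. If every $(x_j,y_j)$ is on the graph, then $\psi$ holds by (A2). If some $(x_j,y_j)$ is not, then $T_f|L\Vdash\neg E(x_j,y_j)$ by \eqref{eq:notE}.

By the assumption on $T$, there is therefore $a\in(D^H)^m$ with $T_f\Vdash\neg E(a,fa)$. Suppose that $Q(a,fa,z)$ held for some $K\in T$ and $z\in D^K$. By (A3) we would have $K\in T_f$, contradicting \eqref{eq:notE}. So $T\Vdash\neg E(a,fa)$ in this case too.
\end{proof}

\begin{lemma}\label{lem:invalid}
If $\Phi$ fails in a structure $\mathfrak A$, then $\Phi^*$ fails in a permutation model. If $\mathfrak A$ is countable, the group can be taken to be $\Z$.
\end{lemma}

\begin{proof}
Let $A$ be the domain of $\mathfrak A$, and apply Lemma \ref{lem:groups} to $I=A^m\x A^n$. Put
\[D=A\x\Big(\{*\}\sqcup\coprod_{i\in I}G/N_i\Big),\]
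with $G$ acting on the second factor, and write $\bar d$ for the first coordinate of $d$. We identify $A$ with the set of fixed points $A\x\{*\}$.

Interpret all predicate symbols by invariant subsets. For $\approx$ and the symbols of $\psi$, pull back equality and the relations of $\mathfrak A$ along $d\mapsto\bar d$. Let $Q(a,b,z)$ hold when the second coordinate of $z$ lies in $G/N_{(\bar a,\bar b)}$.

For a team $T$, put $s(T)=\bigcup_{K\in T}s(K)$. Then
\begin{align*}
T\Vdash E(a,b)&\iff(\bar a,\bar b)\in s(\rt(T)),\\
T\Vdash\neg E(a,b)&\iff(\bar a,\bar b)\notin s(T).
\end{align*}
Let $T_0$ be the team of all subgroups $K$ such that $s(K)$ has at most one element. It forces $\mathrm{Ax}$. It contains every $N_i$, so $s(T_0)=I$, and $T_0$ does not force $\exists a\,\exists b\,\neg E(a,b)$.

Let $T$ be a subteam of $T_0$ forcing $\mathrm{Sol}$. Suppose that for every $a\in A^m$ we could choose $fa\in A^n$ with $(a,fa)\in s(T)$. Instantiating $\mathrm{Sol}$ at such pairs would show that $f$ satisfies \eqref{eq:nf} in $\mathfrak A$, which is impossible. So there is an $a$ with $(a,b)\notin s(T)$ for all $b$, and $T\Vdash\forall b\,\neg E(a,b)$. Thus $T_0$ forces the antecedent of $\Phi^*$ but not its conclusion.
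\end{proof}

\begin{theorem}\label{thm:sol}
The set of permutation valid first-order sentences is many-one equivalent to the set of valid sentences of full second-order logic. Already the set of sentences valid in the permutation model of $\Z$ is $\Sigma^1_1$-hard, and hence not arithmetical.
\end{theorem}

\begin{proof}
By Lemmas \ref{lem:valid} and \ref{lem:invalid}, $\Phi\mapsto\Phi^*$ reduces second-order validity to permutation validity. Conversely, a sentence fails to be permutation valid exactly when some $V_\lambda$, with $\lambda$ a limit ordinal, contains a group and an interpretation under which it has no fixed witness. All the types involved then lie in $V_\lambda$, so this is a $\Sigma_2$ condition. Hence permutation validity is $\Pi_2$, and reduces to second-order validity.

For the last statement, let $\Psi$ be a $\Sigma^1_1$ sentence of arithmetic, written in a relational vocabulary. Let $\Phi$ say that $\Psi$ holds, or an axiom of Robinson arithmetic fails, or some proper subset contains $0$ and is closed under successor. If $\N\models\Psi$, then $\Phi$ is valid. Otherwise it fails in the countable structure $\N$. By the two lemmas, $\N\models\Psi$ if and only if $\Phi^*$ is valid in the permutation model of $\Z$.
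\end{proof}

\section{Conclusion}

The extension of constructive theories proposed in \cite{tsdp} exists for every first-order theory, and Theorems \ref{thm:rep} and \ref{thm:ip} say exactly which constructors it can keep: all of them except falsity. Implication is an obstacle only if one insists on the inclusion $P\to\dial P$, and Theorems \ref{thm:imp} and \ref{thm:pres} describe that obstacle. In particular, every non-intuitionistic first-order scheme validated by G\"odel's interpretation, with atoms ranging over all $\exists\forall$ predicates, must mention $\bot$.

These results have two limits. First, they concern provability, not equality of proofs. The representation also treats all sorts and atoms alike. It need not send a sort of numbers to a natural numbers object, or a decidable atom to a quantifier-free predicate.

Second, consider the first-order sentences whose Dialectica interpretation has a provable $\lambda$-definable witness, with $\bot$ read as falsity. They form a recursively enumerable set. This set strictly contains intuitionistic logic, by Theorem \ref{thm:ip}, and is strictly contained in the permutation valid sentences, by Theorem \ref{thm:sol}. Corollary \ref{cor:complete} determines its fragment without $\bot$. We have not found a first-order axiomatization of the whole set.

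\end{document}
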